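# A short proof of the bicrossproduct theorem for multiplier Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $A$ and $B$ be regular multiplier Hopf algebras, with a right action of $A$ on $B$ and a matching left coaction of $B$ on $A$. Delvaux, Van Daele and Wang proved that the smash product $A\# B$, equipped with the smash coproduct, is a regular multiplier Hopf algebra. We give a simpler proof, with the same hypotheses and the same formulas for the counit and the antipode.

We parametrize $A\# B$ in three ways and use four bijections, each of which is a canonical map of $A$ or of $B$ in one parametrization. Coassociativity then reduces to four elementary commutations. The compatibility of the coproduct with the commutation rule, which is the main step of the original proof, turns out to be one of the matching conditions written in another parametrization. All Sweedler sums are finite, and no Sweedler notation for the coaction is needed.

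## 0. Introduction

Let a group $G$ factor as $KH$, where the subgroups $H$ and $K$ meet only in the identity. An equation $hk=k'h'$, with $h,h'\in H$ and $k,k'\in K$, can be drawn as a square. Any two adjacent sides of the square determine the other two (see [M3]). These squares form a basis of the associated bicrossproduct. So one basis vector can be labelled by $(h,k)$, by $(k',h)$ or by $(k,h')$. The first two labels correspond to the two ways of ordering a product in the smash product. The third one is adapted to the coproduct.

The bicrossproduct of Hopf algebras is due to Majid [M1]. For multiplier Hopf algebras, cases with a trivial coaction or a trivial action appear in [De1] and [De2], and the case of groups in [VD-W]. The general theorem is the main result of Delvaux, Van Daele and Wang [De-VD-W1]. It is their Theorem 4.1, which rests on their Theorem 3.14. (We use the numbering of the arXiv version of March 2009. In the journal these are Theorems 3.1 and 2.14.) The sequel [De-VD-W2] quotes the theorem from there, and we know of no other proof.

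The *aim of this note* is to show that all three labellings are available in general, and that using them together removes most of the work.

The gain is greatest for the commutation rule between $A$ and $B$. In [De-VD-W1], one first derives a formula for $\Delta_B(b\triangleleft a)$. Then $b$ is moved through each of the two legs of $\Delta_\#(a)$, and finally the three results are combined (Propositions 3.10 and 3.11, Lemma 3.13 and Theorem 3.14). This needs several auxiliary actions extended to multipliers. It also needs the identity
$$(\iota\otimes\Delta_A)\Gamma(a)=\sum\Gamma_{12}(a_{(1)})\Gamma_{13}(a_{(2)})$$
for the coaction $\Gamma$, whose right hand side, as those authors point out, lies outside the usual covering rules. Here this whole part is replaced by one change of parametrization (Lemma 3.2) and a three-line calculation (Proposition 3.3). Neither uses that identity.

Several ingredients are borrowed.

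* The factorization of the canonical maps is Proposition 4.2 of [De-VD-W1]. Its analytic ancestors are in [M2] and [B-S].
* The idea of *defining* the coproduct by its canonical maps is also not new. The authors of [De-VD-W1] report that an unpublished version of their paper did so, and the point of view is developed abstractly in [B-L].
* Lemma 1.3 is known (see [De2] and Proposition 2.4 of [De-VD-W1]), and Proposition 3.4 condenses Lemmas 3.5–3.7 of [De-VD-W1].

We prove all of these where we need them. No result of [De-VD-W1] is assumed.

*Content of the paper*

In *Section* 1 we set up the three parametrizations. In *Section* 2 we construct the coproduct, with bijective canonical maps, and prove coassociativity. No relation between the action and the coaction is used there. *Section* 3 contains the main new argument and shows that the coproduct is a homomorphism. In *Section* 4 we identify the counit and the antipode, which completes the proof. *Section* 5 records where each hypothesis was used.

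*Notations, conventions and basic references*

Algebras are over $\mathbb C$ and have a non-degenerate product. We write $M(A)$ for the multiplier algebra, $m$ for multiplication and $\iota$ for an identity map. Non-degenerate homomorphisms are extended to multipliers without change of notation.

A *multiplier Hopf algebra* is an algebra $A$ with a homomorphism $\Delta:A\to M(A\otimes A)$ such that the *canonical maps*
$$T_1(a\otimes a')=\Delta(a)(1\otimes a'),\qquad T_2(a\otimes a')=(a\otimes 1)\Delta(a')$$
are bijections of $A\otimes A$, and such that $T_2\otimes\iota$ commutes with $\iota\otimes T_1$. The last condition is coassociativity. We call $A$ *regular* if the opposite coproduct also gives a multiplier Hopf algebra. We use the following standard facts.

**(F1)** There are a homomorphism $\varepsilon:A\to\mathbb C$ (the counit) and an anti-homomorphism $S:A\to M(A)$ (the antipode) with
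$$(\varepsilon\otimes\iota)T_1=m=(\iota\otimes\varepsilon)T_2,\qquad m(S\otimes\iota)T_1=\varepsilon\otimes\iota,\qquad m(\iota\otimes S)T_2=\iota\otimes\varepsilon .$$
The coproduct is non-degenerate and $(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$. See [VD1].

**(F2)** $A$ is regular if and only if $S$ is a bijection of $A$ onto $A$. In that case $S^{-1}$ is the antipode for the opposite coproduct. See [VD1] and Proposition 2.9 of [VD2].

**(F3)** If $A$ is regular and $X$ is a unital right $A$-module (that is, $X=XA$), then for each $\xi\in X$ there is $e\in A$ with $\xi e=\xi$. The same holds for left modules. This follows from the existence of local units, Proposition 2.2 of [Dr-VD-Z].

We use Sweedler's notation only for the coproducts of the two given regular multiplier Hopf algebras. In each sum, all legs but one act on fixed elements of unital modules, so the sum is an ordinary finite tensor.

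## 1. The action, the coaction and the smash product

From now on, $A$ and $B$ are regular multiplier Hopf algebras. We assume that $B$ is a *right $A$-module algebra*. So it is a unital right $A$-module, and $(bb')\triangleleft a=\sum(b\triangleleft a_{(1)})(b'\triangleleft a_{(2)})$. The twist map $R:B\otimes A\to A\otimes B$ is given by
$$R(b\otimes a)=\sum a_{(1)}\otimes(b\triangleleft a_{(2)}).$$
We write $E$ for the smash product $A\#B$. Its basic properties are in Section 5 of [Dr-VD-Z], in the mirror version for left actions.

**1.1 Proposition** The algebra $E$ has a non-degenerate product, and $M(E)$ contains $A$ and $B$ as subalgebras. The maps $a\otimes b\mapsto ab$ and $b\otimes a\mapsto ba$ are bijections from $A\otimes B$ and from $B\otimes A$ onto $E$, and
$$ba=\sum a_{(1)}(b\triangleleft a_{(2)}).\tag{1}$$

In particular $AE=EA=BE=EB=E$. Hence $\Delta_A(a)$, $\Delta_B(b)$ and the elements of $M(B\otimes A)$ are multipliers of $E\otimes E$, and we multiply them as such. The letters $u,v,w$ denote elements of $E$.

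Proposition 1.1 gives two parametrizations of $E$. The third comes from the coaction.

**1.2 Definition** A *left coaction* of $B$ on $A$ is an injective linear map $\Gamma:A\to M(B\otimes A)$ such that $\Gamma(a)(b\otimes1)$ and $(b\otimes1)\Gamma(a)$ lie in $B\otimes A$, and
$$(\iota\otimes\Gamma)\Gamma(a)=(\Delta_B\otimes\iota)\Gamma(a).\tag{2}$$
Equation (2) is read after multiplying the first leg, on either side, by an element of $B$. The cotwist map $T:A\otimes B\to B\otimes A$ is given by $T(a\otimes b)=\Gamma(a)(b\otimes1)$.

We fix such a coaction.

**1.3 Lemma** We have $(\varepsilon_B\otimes\iota)\Gamma(a)=a$, and $T$ is bijective.

**Proof:** We omit the index $B$. Multiply (2) by $b\otimes1\otimes1$ from the right and apply $\varepsilon$ to the first leg. This gives $\Gamma((\varepsilon\otimes\iota)T(a\otimes b))=\varepsilon(b)\Gamma(a)$. The first claim follows because $\Gamma$ is injective.

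Define $\varphi,\psi:B\otimes B\to B$ by $\varphi(p\otimes q)=qS^{-1}(p)$ and $\psi(p\otimes q)=S^{-1}(q)p$. By (F2), we have $\varphi(z\Delta(r))=\varepsilon(r)\varphi(z)$ and $\psi(\Delta(r)z)=\varepsilon(r)\psi(z)$ for $z\in B\otimes B$ and $r\in B$. It follows that
$$(\varphi\otimes\iota)\big((z\otimes1)\,(\Delta\otimes\iota)\Gamma(a)\big)=\varphi(z)\otimes a,\qquad
(\psi\otimes\iota)\big(((\Delta\otimes\iota)\Gamma(a))\,(z\otimes1)\big)=\psi(z)\otimes a .$$
Indeed, by linearity we may take $z=z'\Delta(r)$ in the first formula and $z=\Delta(r)z'$ in the second. Then $r$ turns $\Gamma(a)$ into a finite tensor, and the first claim applies.

Let $\sigma$ be the flip and put $T'(b\otimes a)=\sigma(S^{-1}\otimes\iota)((S(b)\otimes1)\Gamma(a))$. For $c\in B$, take $z=S(b)\otimes c$ in the first formula and $z=b\otimes S(c)$ in the second. By (2), they become
$$(c\otimes1)\,TT'(b\otimes a)=cb\otimes a,\qquad (c\otimes1)\,\sigma T'T(a\otimes b)=cb\otimes a .$$
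Since $c$ is arbitrary, $T'$ is the inverse of $T$. $\square$

**1.4 Notation** We write $\xi\mapsto[\xi]$ for the linear bijection from $B\otimes A$ to $E$ determined by
$$[T(a\otimes b)]=ab .$$

**1.5 Definition** We call $A$ a *left $B$-comodule coalgebra* if $(\iota\otimes T)(\Delta_A\otimes\iota)=(T^{-1}\otimes\iota)(\iota\otimes\Delta_A)T$. Explicitly, for $a,x,y\in A$ and $b\in B$ we require, in $A\otimes B\otimes A$,
$$\sum xa_{(1)}\otimes\Gamma(a_{(2)})(b\otimes y)=(x\otimes1\otimes1)\,(T^{-1}\otimes\iota)(\iota\otimes T_1^A)\big(T(a\otimes b)\otimes y\big).\tag{3}$$

This asks no more than [De-VD-W1]. Assumption 2.6 of that paper says that $\xi=((\iota\otimes T)(\Delta_A(a)\otimes b))(1\otimes1\otimes y)$ lies in $A\otimes B\otimes A$. Definition 2.7 there then says that $(T\otimes\iota)\xi=(\iota\otimes T_1^A)(T(a\otimes b)\otimes y)$. Applying $T^{-1}\otimes\iota$ and multiplying by $x$ gives (3). We assume (3) from now on.

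**1.6 Example** For the groups in the introduction, write $hk=(h\triangleright k)(h\triangleleft k)$. Let $A=\mathbb CH$, and let $B$ be the algebra of finitely supported functions on $K$, with its basis $(\delta_k)$. The action and the coaction are
$$(f\triangleleft h)(k)=f(h\triangleright k),\qquad \Gamma(h)(\delta_k\otimes1)=\delta_k\otimes(h\triangleleft k).$$
If $hk=k'h'$, then $h\delta_k=\delta_{k'}h=[\delta_k\otimes h']$. These are the three labels of the square.

## 2. The smash coproduct and its canonical maps

We begin with four maps that involve nothing but $\Delta_A$ and $\Delta_B$.

**2.1 Definition** Define linear maps from $E\otimes E$ to itself by
$$\begin{aligned}
W_A(u\otimes ab)&=\sum ua_{(1)}\otimes a_{(2)}b, &\qquad V_B(ab\otimes w)&=\sum ab_{(1)}\otimes b_{(2)}w,\\
W_B(u\otimes[b\otimes a])&=\sum ub_{(1)}\otimes[b_{(2)}\otimes a], & V_A([b\otimes a]\otimes w)&=\sum[b\otimes a_{(1)}]\otimes a_{(2)}w .
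\end{aligned}$$

*All four maps are bijective.* For instance, if we write $u=b'a'$, then $W_A$ is the map $\iota\otimes T_2^A\otimes\iota$ on $B\otimes A\otimes A\otimes B$. In the same way, with $u=a'b'$, $w=b'a'$ and $w=a'b'$ respectively, the maps $W_B$, $V_B$ and $V_A$ are $T_2^B$, $T_1^B$ and $T_1^A$ acting on the two middle legs.

The axioms (2) and (3) tell us what the two maps in the second row are in the parametrization $ab$.

**2.2 Lemma** For $a,x\in A$, $b\in B$ and $u,w\in E$, we have
$$W_B(u\otimes ab)=(u\otimes1)\Gamma(a)\Delta_B(b),\tag{4}$$
$$(x\otimes1)V_A(ab\otimes w)=\sum(xa_{(1)}\otimes1)\Gamma(a_{(2)})(b\otimes w).\tag{5}$$

**Proof:** Since $E=EB$, we can write $(u\otimes1)\Gamma(a)=\sum_i u_i\otimes a_i$ in $E\otimes A$. The right hand side of (4) is $\sum u_ib_{(1)}\otimes a_ib_{(2)}$. This is the image under $\iota\otimes[\,\cdot\,]$ of
$$\sum u_ib_{(1)}\otimes T(a_i\otimes b_{(2)})=\Big(\sum_i u_i\otimes\Gamma(a_i)\Big)(\Delta_B(b)\otimes1)=(u\otimes1\otimes1)(\Delta_B\otimes\iota)T(a\otimes b),$$
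where the last step uses (2). By definition, the image of the last expression is $W_B(u\otimes[T(a\otimes b)])=W_B(u\otimes ab)$.

For (5), we may assume that $w=yw'$ with $y\in A$ and $w'\in E$. Apply the map $a'\otimes b'\otimes a''\mapsto a'b'\otimes a''w'$ to (3). The right hand side of (3) becomes the left hand side of (5), and the left hand side of (3) becomes the right hand side of (5). $\square$

**2.3 Proposition** There is a linear map $\Delta_\#:E\to M(E\otimes E)$ such that
$$\Delta_\#(v)(1\otimes w)=V_AV_B(v\otimes w),\qquad (u\otimes1)\Delta_\#(v)=W_BW_A(u\otimes v).$$
It is the smash coproduct, that is,
$$(u\otimes1)\Delta_\#(ab)=\sum(ua_{(1)}\otimes1)\Gamma(a_{(2)})\Delta_B(b).\tag{6}$$

**Proof:** By (4), $W_BW_A(u\otimes ab)$ is the right hand side of (6). Since $E=EA$, formula (5) also holds with $u$ in place of $x$. Hence
$$(u\otimes1)\,V_AV_B(ab\otimes w)=\sum(ua_{(1)}\otimes1)\Gamma(a_{(2)})(b_{(1)}\otimes b_{(2)}w)=W_BW_A(u\otimes ab)\,(1\otimes w).$$
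So for each $v$, the two maps
$$w'\otimes w\mapsto V_AV_B(v\otimes w)(w'\otimes1),\qquad u\otimes u'\mapsto(1\otimes u')W_BW_A(u\otimes v)$$
are left and right multiplication by one multiplier of $E\otimes E$. We call it $\Delta_\#(v)$. $\square$

By construction, the canonical maps $T_1^\#=V_AV_B$ and $T_2^\#=W_BW_A$ are bijective. Coassociativity can now be checked factor by factor.

**2.4 Proposition** Each of $W_A\otimes\iota$ and $W_B\otimes\iota$ commutes with each of $\iota\otimes V_A$ and $\iota\otimes V_B$. Consequently $T_2^\#\otimes\iota$ commutes with $\iota\otimes T_1^\#$.

**Proof:** i) For $W_A$ and $V_B$, both compositions send $u\otimes ab\otimes w$ to $\sum ua_{(1)}\otimes a_{(2)}b_{(1)}\otimes b_{(2)}w$.

ii) For $W_B$ and $V_A$, both send $u\otimes[b\otimes a]\otimes w$ to $\sum ub_{(1)}\otimes[b_{(2)}\otimes a_{(1)}]\otimes a_{(2)}w$.

iii) For $W_B$ and $V_B$, write $(u\otimes1)\Gamma(a)=\sum_i u_i\otimes a_i$. By (4) and coassociativity of $\Delta_B$, both compositions send $u\otimes ab\otimes w$ to $\sum u_ib_{(1)}\otimes a_ib_{(2)}\otimes b_{(3)}w$.

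iv) For $W_A$ and $V_A$, we apply both compositions to $u\otimes ab\otimes w$ and multiply from the left by $1\otimes x\otimes1$, with $x\in A$ arbitrary. For $p\in A$, put $f(p)=\Gamma(p)(b\otimes w)\in B\otimes E$. If $W_A$ is applied first, then (5) gives
$$\sum ua_{(1)}\otimes(xa_{(2)}\otimes1)f(a_{(3)}).$$

For the other order, note that $E\otimes A=(E\otimes A)\Delta_A(A)$. By (F3) there is $e\in A$ with $(u\otimes x)\Delta_A(e)=u\otimes x$. Then $(1\otimes x)W_A(u\otimes ev)=(1\otimes x)W_A(u\otimes v)$ for all $v$. So we may replace $V_A(ab\otimes w)$ by $(e\otimes1)V_A(ab\otimes w)$, which equals $\sum(ea_{(1)}\otimes1)f(a_{(2)})$ by (5). We obtain
$$\sum\big((u\otimes x)\Delta_A(ea_{(1)})\otimes1\big)\big(1\otimes f(a_{(2)})\big)=\sum ua_{(1)}\otimes(xa_{(2)}\otimes1)f(a_{(3)}),$$
the same result. $\square$

**2.5 Example** In Example 1.6, $W_A$ sends $u\otimes h\delta_k$ to $uh\otimes h\delta_k$. The map $W_B$ cuts the square along all factorizations $k=k_1k_2$. Together they give the familiar formula
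$$\Delta_\#(h\delta_k)=\sum_{k_1k_2=k}h\delta_{k_1}\otimes(h\triangleleft k_1)\delta_{k_2}.$$

## 3. Multiplicativity of the smash coproduct

We now relate the action and the coaction. Define $P:B\otimes A\to B\otimes A$ by
$$P(b\otimes a)=\sum((b\triangleleft a_{(1)})\otimes1)\Gamma(a_{(2)}).$$
The following are the conditions of Theorem 3.14 in [De-VD-W1]. Subscripts indicate the legs on which $P$ acts.

**3.1 Assumption** We assume that

* **(M1)** $P(\iota\otimes m)=(\iota\otimes m)P_{13}P_{12}$ on $B\otimes A\otimes A$,
* **(M2)** $(\Delta_B\otimes\iota)P=P_{23}P_{13}(\Delta_B\otimes\iota)$ on $B\otimes A$,
* **(M3)** $P=TR$ on $B\otimes A$.

By (M3), $P$ is bijective. As in [De-VD-W1] (after Assumption 3.9), condition (M2) is read as $P_{13}(\Delta_B\otimes\iota)=P_{23}^{-1}(\Delta_B\otimes\iota)P$. Multiplied by $c\otimes d\otimes1$, with $c,d\in B$, this is the following equation in $B\otimes B\otimes A$:
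$$(c\otimes1\otimes1)\,P_{13}\big((1\otimes d)\Delta_B(b)\otimes a\big)=(1\otimes d\otimes1)\,P_{23}^{-1}\big((c\otimes1\otimes1)(\Delta_B\otimes\iota)P(b\otimes a)\big).\tag{7}$$

In view of (1) and Notation 1.4, condition (M3) says that
$$[P(b\otimes a)]=ba.\tag{8}$$
So $P$ is simply the change from the second parametrization to the third. With this in mind, (M2) is a formula for $W_B$ in the parametrization $ba$. This is the key observation.

**3.2 Lemma** For $a\in A$, $b\in B$ and $u,w\in E$, we have
$$(1\otimes w)W_B(u\otimes ba)=\sum(u\otimes wb_{(2)})P(b_{(1)}\otimes a).$$

**Proof:** We may assume that $u=u'c$ and $w=w'd$, with $u',w'\in E$ and $c,d\in B$. Apply the map $p\otimes q\otimes a'\mapsto u'p\otimes w'qa'$ to (7). The left hand side becomes $\sum(u\otimes wb_{(2)})P(b_{(1)}\otimes a)$.

By (8), the map $P^{-1}$ followed by $q\otimes a'\mapsto qa'$ is $[\,\cdot\,]$. So the right hand side becomes
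$$(1\otimes w)\,(\iota\otimes[\,\cdot\,])\big((u\otimes1\otimes1)(\Delta_B\otimes\iota)P(b\otimes a)\big)=(1\otimes w)W_B\big(u\otimes[P(b\otimes a)]\big).$$
Now use (8) once more. $\square$

For the rest of this section we work in the algebra of all linear operators on $E\otimes E$, written to the right of their argument. It contains $M(E\otimes E)$ as a subalgebra. For $a\in A$, define such an operator $\Lambda(a)$ by
$$(u\otimes w)\Lambda(a)=\sum(ua_{(1)}\otimes w)\Gamma(a_{(2)}).$$
Then (6) reads
$$\Delta_\#(ab)=\Lambda(a)\Delta_B(b).\tag{9}$$
For $q\in B$, the commutation rule (1) gives $(uq\otimes1)\Delta_A(a)=\sum ua_{(1)}(q\triangleleft a_{(2)})\otimes a_{(3)}$. Hence
$$(uq\otimes w)\Lambda(a)=\sum(ua_{(1)}\otimes w)P(q\otimes a_{(2)}).\tag{10}$$

**3.3 Proposition** For $a\in A$ and $b\in B$, we have $\Delta_\#(ba)=\Delta_B(b)\Lambda(a)$.

**Proof:** We have $W_A(u\otimes ba)=\sum ua_{(1)}\otimes ba_{(2)}$, because by (1) both sides equal $\sum ua_{(1)}\otimes a_{(2)}(b\triangleleft a_{(3)})$. Using Lemma 3.2 and then (10), we find
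$$\begin{aligned}
(u\otimes w)\Delta_\#(ba)&=\sum(1\otimes w)W_B(ua_{(1)}\otimes ba_{(2)})\\
&=\sum(ua_{(1)}\otimes wb_{(2)})P(b_{(1)}\otimes a_{(2)})\\
&=\sum(ub_{(1)}\otimes wb_{(2)})\Lambda(a).\qquad\square
\end{aligned}$$

It remains to use (M1).

**3.4 Proposition** For $a,a'\in A$, we have $\Lambda(a)\Lambda(a')=\Lambda(aa')$.

**Proof:** Take $p\in A$ and $q\in B$, and write $P(q\otimes p)=\sum_i q_i\otimes p_i$. Condition (M1) says that $\sum_i(1\otimes p_i)P(q_i\otimes p')=P(q\otimes pp')$ for all $p'\in A$. So (10) gives
$$\big((u\otimes w)P(q\otimes p)\big)\Lambda(a')=\sum(ua'_{(1)}\otimes wp_i)P(q_i\otimes a'_{(2)})=\sum(ua'_{(1)}\otimes w)P(q\otimes pa'_{(2)}).$$
Applying this to each term on the right of (10), we get
$$(uq\otimes w)\Lambda(a)\Lambda(a')=\sum(ua_{(1)}a'_{(1)}\otimes w)P(q\otimes a_{(2)}a'_{(2)})=(uq\otimes w)\Lambda(aa').$$
The elements $uq\otimes w$ span $E\otimes E$. $\square$

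**3.5 Corollary** The map $\Delta_\#$ is a homomorphism.

**Proof:** By (9) and Proposition 3.4, we have $\Lambda(a)\Delta_\#(v)\Delta_B(b')=\Delta_\#(avb')$ for all $v\in E$. With Proposition 3.3 this yields
$$\Delta_\#(ab)\Delta_\#(a'b')=\Lambda(a)\,\Delta_B(b)\Lambda(a')\,\Delta_B(b')=\Lambda(a)\Delta_\#(ba')\Delta_B(b')=\Delta_\#(aba'b').\qquad\square$$

**3.6 Example** In Example 1.6, Lemma 3.2 says that cutting a square along the factorizations $k=k_1k_2$ is the same as cutting it along the factorizations $k'=k_1'k_2'$ of the opposite side. The correspondence is $k_1'=h\triangleright k_1$ and $k_2'=(h\triangleleft k_1)\triangleright k_2$.

## 4. The bicrossproduct as a regular multiplier Hopf algebra

We can now prove Theorem 4.1 of [De-VD-W1].

**4.1 Theorem** Let $A$ and $B$ be regular multiplier Hopf algebras. Assume that $B$ is a right $A$-module algebra, that $A$ is a left $B$-comodule coalgebra, and that (M1), (M2) and (M3) hold. Then formula (6) defines a coproduct $\Delta_\#$ that makes $E=A\#B$ a regular multiplier Hopf algebra. Its counit and antipode are
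$$\varepsilon_\#(ab)=\varepsilon_A(a)\varepsilon_B(b),\qquad S_\#(ab)=m(S_B\otimes S_A)\big(\Gamma(a)(b\otimes1)\big).$$

If one writes $\Gamma(a)=\sum a_{(-1)}\otimes a_{(0)}$, the last expression is $\sum S_B(b)S_B(a_{(-1)})S_A(a_{(0)})$, as in [De-VD-W1]. In the third parametrization it says that $S_\#([b\otimes a])=S_B(b)S_A(a)$.

**Proof:** The map $\Delta_\#$ has bijective canonical maps (Proposition 2.3), it is coassociative (Proposition 2.4) and it is a homomorphism (Corollary 3.5). So $(E,\Delta_\#)$ is a multiplier Hopf algebra. Let $\varepsilon_\#$ and $S_\#$ be its counit and antipode.

Define linear maps $\pi:E\to A$, $\varepsilon:E\to\mathbb C$ and $S:E\to E$ by
$$\pi([b\otimes a])=\varepsilon_B(b)a,\qquad \varepsilon=\varepsilon_A\circ\pi,\qquad S([b\otimes a])=S_B(b)S_A(a).$$
By Lemma 1.3, we also have $\pi(ab)=\varepsilon_B(b)a$. Taking $v=[b\otimes a]$ in Definition 2.1, we see that
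$$(\varepsilon\otimes\iota)V_A(v\otimes w)=\pi(v)w,\qquad m(\iota\otimes S)W_B(u\otimes v)=uS_A(\pi(v)).$$
Therefore
$$\begin{aligned}
(\varepsilon\otimes\iota)T_1^\#(ab\otimes w)&=\sum\pi(ab_{(1)})\,b_{(2)}w=abw,\\
m(\iota\otimes S)T_2^\#(u\otimes ab)&=\sum ua_{(1)}S_A(a_{(2)})\,\varepsilon_B(b)=\varepsilon(ab)u .
\end{aligned}$$
Compare these equations with (F1). Since $T_1^\#$ is surjective, the first one gives $\varepsilon=\varepsilon_\#$. Since $T_2^\#$ is surjective, the second one then gives $uS(v)=uS_\#(v)$ for all $u$ and $v$, so that $S=S_\#$.

Finally, $S$ is the composition of three bijections: the inverse of $[\,\cdot\,]$, the map $S_B\otimes S_A$, and the map $b\otimes a\mapsto ba$. By (F2), $E$ is regular. $\square$

**4.2 Example** In Example 1.6, with $hk=k'h'$, we get $S_\#(h\delta_k)=S_\#([\delta_k\otimes h'])=\delta_{k^{-1}}h'^{-1}$.

## 5. Conclusion and final remarks

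Once the cotwist map is known to be bijective, each axiom on the coaction and each matching condition enters the proof at a single place.

| Axiom | What it gives | Where |
|---|---|---|
| Coassociativity of $\Gamma$ | $W_B$ on $u\otimes ab$ | Lemma 2.2 |
| Comodule coalgebra condition | $V_A$ on $ab\otimes w$ | Lemma 2.2 |
| (M2) with (M3) | $W_B$ on $u\otimes ba$ | Lemma 3.2 |
| (M1) | $\Lambda(aa')=\Lambda(a)\Lambda(a')$ | Proposition 3.4 |

The argument also separates the two halves of the theorem. The existence of $\Delta_\#$, its coassociativity and the bijectivity of its canonical maps need none of (M1)–(M3). Conversely, Section 3 uses $\Delta_\#(v)$ only as an operator acting from the right, given by (6). In that form, multiplicativity does not depend on the comodule coalgebra condition at all.

The results of [De-VD-W1] and [De-VD-W2] on involutions and integrals are separate statements with further hypotheses, and we have not reconsidered them here.

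## References

**[B-S]** S. Baaj and G. Skandalis: *Unitaires multiplicatifs et dualité pour les produits croisés de C\*-algèbres.* Ann. Scient. Éc. Norm. Sup. (4) **26** (1993), 425–488.

**[B-L]** G. Böhm and S. Lack: *Multiplier bialgebras in braided monoidal categories.* arXiv:1405.4668.

**[De1]** L. Delvaux: *Semi-direct products of multiplier Hopf algebras: Smash products.* Comm. Algebra **30** (2002), 5961–5977.

**[De2]** L. Delvaux: *Semi-direct products of multiplier Hopf algebras: Smash coproducts.* Comm. Algebra **30** (2002), 5979–5997.

**[De-VD-W1]** L. Delvaux, A. Van Daele and S.H. Wang: *Bicrossproducts of multiplier Hopf algebras.* J. Algebra **343** (2011), 11–36. arXiv:0903.2974.

**[De-VD-W2]** L. Delvaux, A. Van Daele and S.H. Wang: *Bicrossproducts of algebraic quantum groups.* Internat. J. Math. **24** (2013), no. 1. arXiv:1202.0746.

**[Dr-VD-Z]** B. Drabant, A. Van Daele and Y. Zhang: *Actions of multiplier Hopf algebras.* Comm. Algebra **27** (1999). arXiv:math/9803005.

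**[M1]** S. Majid: *Physics for algebraists: Non-commutative and non-cocommutative Hopf algebras by a bicrossproduct construction.* J. Algebra **130** (1990), 17–64.

**[M2]** S. Majid: *Hopf–von Neumann algebra bicrossproducts, Kac algebra bicrossproducts and the classical Yang–Baxter equations.* J. Funct. Anal. **95** (1991), 291–319.

**[M3]** S. Majid: *Cross product quantisation, nonabelian cohomology and twisting of Hopf algebras.* arXiv:hep-th/9311184.

**[VD1]** A. Van Daele: *Multiplier Hopf algebras.* Trans. Amer. Math. Soc. **342** (1994), 917–932.

**[VD2]** A. Van Daele: *An algebraic framework for group duality.* Adv. Math. **140** (1998), 323–366.

**[VD-W]** A. Van Daele and S. Wang: *A class of multiplier Hopf algebras.* Algebr. Represent. Theory **10** (2007), 441–461.
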